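\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\e}{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Killing graphs in a slab without gradient estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dajczer and de Lira that a bounded
entire Killing graph of constant mean curvature is a slice. It uses three test
functions and the Sobolev--Poincar\'e inequality of the base. We only need the
base to have nonnegative Ricci curvature and the length of the Killing field
to lie between two positive constants.
\end{abstract}

\section{Introduction}

Let $M^n$ be a complete connected Riemannian manifold and $\rho\in C^\infty(M)$
a positive function. The warped product $N^{n+1}=M^n\times_\rho\R$, with metric
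$g_M+\rho^2ds^2$, carries the Killing field $Y=\partial/\partial s$ of length
$\rho$. The totally geodesic hypersurfaces $M^n\times\{s\}$ are its
\emph{slices}. A function $u\in C^2(M)$ determines the entire
\emph{Killing graph}
$$
\Sigma(u)=\{(x,u(x)):x\in M^n\},
$$
which is called \emph{bounded} when $u$ is bounded, that is, when it lies
between two slices.

Positive entire minimal graphs over $\R^n$ are slices by the work of Bombieri,
De Giorgi and Miranda \cite{BGM}. Rosenberg, Schulze and Spruck \cite{RSS}
proved the same in $M^n\times\R$ when $\Ric_M\geq0$ and the sectional curvature
$K_M$ is bounded below. The condition on $K_M$ was later removed by Ding
\cite{Di} and by Colombo, Magliaro, Mari and Rigoli \cite{CMMR}.

For warped products, Dajczer and de Lira \cite{DL} showed that bounded entire
Killing graphs of constant mean curvature are slices, provided that
$\Ric_M\geq0$, that $K_M$ and $\Ric_N$ are bounded below, that $\inf\rho>0$,
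and that $\rho$ has finite $C^1$ norm. Their proof, refined in \cite{DL2},
combines a gradient estimate, the Omori--Yau maximum principle and
Saloff-Coste's Liouville theorem for uniformly elliptic operators \cite{SC}.
We use none of these in proving the following statement, which contains theirs.

\begin{theorem}\label{main}
Let $N^{n+1}=M^n\times_\rho\R$, where $M^n$ is complete with $\Ric_M\geq0$ and
$0<\inf\rho\leq\sup\rho<\infty$. Then every bounded entire Killing graph of
constant mean curvature is a slice.
\end{theorem}

Thus no bounds on $K_M$, $\Ric_N$ or $\nabla\rho$ are required. The upper bound
on $\rho$ cannot be omitted: for $M^n=\R^n$ and $\rho=\cosh x_1$, a function
$u(x_1)$ with $u'=\rho^{-1}(4\rho^2-1)^{-1/2}$ has a bounded minimal graph.

The main step is to show that the set where $u$ is within $\e$ of its infimum
fills a fraction of every large ball, and that this fraction does not depend on
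$\e$. Adding a small multiple of the distance function to $u$ makes the low
sublevel sets bounded, and one differential inequality then gives the estimate
with no iteration. For a nonconstant $u$, this is incompatible with an integral
bound for the gradient of $\log(u-\inf u+\e)$.

The ingredients have classical sources. The level set method is De Giorgi's
\cite{DG}. Differential inequalities for integrals of truncations appear in
\cite[Chapter 2]{LU}, and Tilli \cite{Ti} used a differential inequality to
avoid De Giorgi's iteration. The logarithmic test function is Moser's
\cite{Mo}. That the mean curvature vanishes is the argument of Chern \cite{Ch}
and Flanders \cite{Fl}; see also \cite{Sa}. The closest work in method is
\cite{Di}, which treats constant $\rho$ using only volume doubling and a
Poincar\'e inequality, through Sobolev inequalities and Moser iteration on the
graph. Unlike our argument, it needs only a one-sided bound on $u$. For related
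Harnack inequalities and volume estimates in Euclidean space, see \cite{Tr} and
\cite[Lemma 2.5]{DTW}.

\section{A volume estimate}

All gradients, volumes and integrals are taken on $M^n$. After rescaling the
coordinate $s$ we may assume that $1\leq\rho^2\leq A$ for a constant $A$. The
mean curvature $H$ of $\Sigma(u)$ is given (see \cite{DHL}) by
$$
\mathrm{div}(a\nabla u)=nH\rho,\qquad\text{where}\quad
a=\frac{\rho^2}{\sqrt{1+\rho^2|\nabla u|^2}}.
$$
Hence, for every Lipschitz function $\varphi$ with compact support,
\begin{equation}\label{weak}
\int_M a\<\nabla u,\nabla\varphi\>=-\int_M nH\rho\,\varphi.
\end{equation}
Since $1\leq\rho^2\leq A$, the coefficient satisfies
\begin{equation}\label{a}
0<a\leq A,\qquad a|\nabla u|\leq A,\qquad 1\leq a+a|\nabla u|.
\end{equation}

Fix $p\in M^n$, let $d$ be the distance from $p$, and put $B_R=\{d<R\}$. We
write $|E|$ for the volume of a set $E$ and $\mu_R(E)=|E\cap B_R|/|B_R|$.

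The hypothesis $\Ric_M\geq0$ enters only through two standard facts. The first
is the Bishop--Gromov inequality $|B_{2R}|\leq2^n|B_R|$. The second is the
Sobolev--Poincar\'e inequality: there are constants $\nu>1$ and $S\geq1$,
depending only on $n$, such that for every $R>0$ and every Lipschitz function
$f$ on $B_R$,
$$
\|f-\bar f\|_{L^{\nu/(\nu-1)}(\mu_R)}\leq SR\int|\nabla f|\,d\mu_R,
\qquad\text{where}\quad\bar f=\int f\,d\mu_R.
$$
See \cite{Bu} and \cite[Theorem 1]{HK}; it is stated in this form in
\cite[Section 2]{Di}. If $f\geq0$ and $E=\{f>0\}$ has $\mu_R(E)\leq1/2$, then
$\int_E(f-\bar f)\,d\mu_R=(1-\mu_R(E))\bar f\geq\bar f/2$. For such $f$,
H\"older's inequality therefore gives
\begin{equation}\label{sob}
\int f\,d\mu_R\leq2SR\,\mu_R(E)^{1/\nu}\int|\nabla f|\,d\mu_R.
\end{equation}

\begin{theorem}\label{est}
Let $M^n$ and $\rho$ be as above, and let $\Sigma(u)$ be an entire minimal
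Killing graph with $\inf u=0$. Then, for every $\e>0$ and all sufficiently
large $R$,
$$
\mu_R(\{u<\e\})\geq c,\qquad\text{where}\quad
c=(2\nu+2)^{-\nu-1}(6AS)^{-\nu}.
$$
\end{theorem}

\begin{proof}
Choose a point $q$ with $u(q)<\e/2$, and let $R\geq\e$ be so large that the
nonnegative function
$$
v=\frac{u}{\e}+\frac{d}{R}
$$
satisfies $v(q)<1/2$. Since $c<1/2$, we may assume that
$\mu_R(\{u<\e\})\leq1/2$. For $0<t\leq1$ put
$$
f_t=(t-v)^+\qquad\text{and}\qquad E_t=\{v<t\}\subset B_R\cap\{u<\e\}.
$$
The function $f_t$ is Lipschitz with compact support, and $|\nabla d|\leq1$
almost everywhere. Taking $\varphi=f_t$ in \eqref{weak} gives
$\int_{E_t}a\<\nabla u,\nabla v\>=0$, and so
$$
J:=\int_{E_t}a|\nabla u|^2\leq\frac{\e}{R}\,I,\qquad\text{where}\quad
I:=\int_{E_t}a|\nabla u|.
$$
By Cauchy--Schwarz, $I^2\leq A|E_t|J$. Hence $J\leq I\leq A\e|E_t|/R$. The last
inequality in \eqref{a} gives $\int_{E_t}|\nabla u|\leq I+J$, and therefore
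\begin{equation}\label{grad}
\int_M|\nabla f_t|\leq\frac{I+J}{\e}+\frac{|E_t|}{R}\leq\frac{3A}{R}\,|E_t|.
\end{equation}

Now consider the Lipschitz function
$$
m(t)=\int f_t\,d\mu_R=\int_0^t\mu_R(E_\tau)\,d\tau.
$$
It is positive on $[1/2,1]$ because $v(q)<1/2$. By \eqref{sob} and
\eqref{grad}, almost everywhere on this interval we have
$$
m\leq6AS\,(m')^{1+1/\nu},\qquad\text{that is,}\qquad
\big(m^{1/(\nu+1)}\big)'\geq\frac{(6AS)^{-\nu/(\nu+1)}}{\nu+1}.
$$
Integrating over $[1/2,1]$ yields $m(1)\geq c$. Since
$m(1)\leq\mu_R(E_1)\leq\mu_R(\{u<\e\})$, the theorem follows.
\end{proof}

\section{The proof of Theorem \ref{main}}

Let $\eta=\min\{1,(2-d/R)^+\}$. This function equals $1$ on $B_R$, vanishes
outside $B_{2R}$ and satisfies $|\nabla\eta|\leq1/R$. Taking $\varphi=\eta$ in
\eqref{weak} and using \eqref{a}, we get
$$
n|H||B_R|\leq\int_M a|\nabla u||\nabla\eta|\leq\frac{2^nA}{R}\,|B_R|.
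$$
Letting $R\to\infty$ shows that $H=0$.

Suppose that $u$ is not constant. After a translation, $\inf u=0$ and
$\sup u=2T$ with $0<T<\infty$. The sets $\{u<T\}$ and $\{u>T\}$ are disjoint,
and the graph of $2T-u$ is also minimal. Replacing $u$ by $2T-u$ if necessary,
we may thus assume that
\begin{equation}\label{half}
\mu_R(\{u<T\})\leq1/2\quad\text{for arbitrarily large values of }R.
\end{equation}

Fix $0<\e<T/2$ and set $w=\log(u+\e)$. Taking $\varphi=\eta^2/(u+\e)$ in
\eqref{weak} gives
$$
\int_M\eta^2a|\nabla w|^2=2\int_M\eta\,a\<\nabla w,\nabla\eta\>.
$$
By Cauchy--Schwarz, the left-hand side is at most $4\int_Ma|\nabla\eta|^2$.
Hence
$$
\int a|\nabla w|^2\,d\mu_R\leq\frac{C}{R^2},\qquad\text{where}\quad C=2^{n+2}A.
$$
Since $|\nabla u|=(u+\e)|\nabla w|\leq3T|\nabla w|$, the last inequality in
\eqref{a} gives $|\nabla w|\leq a|\nabla w|+3Ta|\nabla w|^2$. Using
Cauchy--Schwarz once more, we obtain for $R\geq3T$ that
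\begin{equation}\label{log}
\int|\nabla w|\,d\mu_R\leq\frac{\sqrt{AC}}{R}+\frac{3TC}{R^2}\leq\frac{2C}{R}.
\end{equation}

Finally, let $f=(\log T-w)^+$. This function vanishes on $\{u\geq T\}$, is at
least $\log(T/(2\e))$ on $\{u<\e\}$, and satisfies $|\nabla f|\leq|\nabla w|$
almost everywhere. Choose $R\geq3T$ as in \eqref{half} and large enough for
Theorem \ref{est} to apply. That theorem, \eqref{sob} and \eqref{log} give
$$
c\,\log\frac{T}{2\e}\leq\int f\,d\mu_R\leq2SR\int|\nabla w|\,d\mu_R\leq4SC.
$$
The constants $c$, $S$ and $C$ do not depend on $\e$, so this fails for small
$\e$. Hence $u$ is constant and $\Sigma(u)$ is a slice.\qed

\begin{thebibliography}{99}

\bibitem{BGM} E. Bombieri, E. De Giorgi and M. Miranda, \emph{Una maggiorazione
a priori relativa alle ipersuperfici minimali non parametriche}, Arch. Rational
Mech. Anal. 32 (1969), 255--267.

\bibitem{Bu} P. Buser, \emph{A note on the isoperimetric constant}, Ann. Sci.
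\'Ecole Norm. Sup. 15 (1982), 213--230.

\bibitem{Ch} S. S. Chern, \emph{On the curvatures of a piece of hypersurface in
Euclidean space}, Abh. Math. Sem. Univ. Hamburg 29 (1965), 77--91.

\bibitem{CMMR} G. Colombo, M. Magliaro, L. Mari and M. Rigoli, \emph{Bernstein
and half-space properties for minimal graphs under Ricci lower bounds}, Int.
Math. Res. Not. (2022); arXiv:1911.12054.

\bibitem{DTW} Q. Dai, N. S. Trudinger and X.-J. Wang, \emph{The mean curvature
measure}, J. Eur. Math. Soc. 14 (2012); arXiv:0912.0341.

\bibitem{DHL} M. Dajczer, P. Hinojosa and J. H. de Lira, \emph{Killing graphs
with prescribed mean curvature}, Calc. Var. Partial Differential Equations 33
(2008), 231--248.

\bibitem{DL} M. Dajczer and J. H. de Lira, \emph{Entire bounded constant mean
curvature Killing graphs}, arXiv:1305.3491.

\bibitem{DL2} M. Dajczer and J. H. de Lira, \emph{Entire unbounded constant mean
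curvature Killing graphs}, arXiv:1603.06094.

\bibitem{DG} E. De Giorgi, \emph{Sulla differenziabilit\`a e l'analiticit\`a
delle estremali degli integrali multipli regolari}, Mem. Accad. Sci. Torino 3
(1957), 25--43.

\bibitem{Di} Q. Ding, \emph{Liouville-type theorems for minimal graphs over
manifolds}, Anal. PDE 14 (2021); arXiv:1911.10306.

\bibitem{Fl} H. Flanders, \emph{Remark on mean curvature}, J. London Math. Soc.
41 (1966), 364--366.

\bibitem{HK} P. Haj\l asz and P. Koskela, \emph{Sobolev meets Poincar\'e},
C. R. Acad. Sci. Paris S\'er. I Math. 320 (1995), 1211--1215.

\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and
quasilinear elliptic equations}, Academic Press, 1968.

\bibitem{Mo} J. Moser, \emph{A new proof of De Giorgi's theorem concerning the
regularity problem for elliptic differential equations}, Comm. Pure Appl. Math.
13 (1960), 457--468.

\bibitem{RSS} H. Rosenberg, F. Schulze and J. Spruck, \emph{The half-space
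property and entire positive minimal graphs in $M\times\R$}, J. Differential
Geom. 95 (2013), 321--336.

\bibitem{Sa} I. Salavessa, \emph{Graphs with parallel mean curvature}, Proc.
Amer. Math. Soc. 107 (1989), 449--458.

\bibitem{SC} L. Saloff-Coste, \emph{Uniformly elliptic operators on Riemannian
manifolds}, J. Differential Geom. 36 (1992), 417--450.

\bibitem{Ti} P. Tilli, \emph{Remarks on the H\"older continuity of solutions to
elliptic equations in divergence form}, Calc. Var. Partial Differential
Equations 25 (2006), 395--401.

\bibitem{Tr} N. S. Trudinger, \emph{Harnack inequalities for nonuniformly
elliptic divergence structure equations}, Invent. Math. 64 (1981), 517--531.

\end{thebibliography}

\end{document}
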